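\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\begin{center}
\textbf{\large Multifractal analysis of grayscale images of finite bit depth:\\
Exact scaling exponents, sharp thresholds and an optimal encoding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A multiplicative cascade must be rounded to integers before it can be stored as a grayscale image. The effect of this step on box-counting multifractal analysis is determined for any dimension and any positive weights. First, the exponent of the partition function of the rounded image is calculated for every moment order, box scale and growth rate of the bit depth. At fixed bit depth, the measured singularity spectrum shrinks to a point as the resolution grows. Then, the exact number of bits per iteration needed to measure $D_q$ correctly is found. Finally, a stopped cascade is shown to reproduce a prescribed range of moments with strictly fewer bits. Its bit depth is optimal among all images, up to and including the second-order term.
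\end{abstract}

\section{Introduction}

The \emph{generalized fractal dimension} $D_q$ and the \emph{singularity spectrum} $f(\alpha)$ of a cascade with fixed weights are known in closed form [Halsey et al.\ 1986; Cawley and Mauldin 1992]. Such cascades are therefore used to test image analysis methods. Milazzo [2013] calculated $D_q$ for a two-valued, three-dimensional version of the lattice of Meakin [1987]. On an 8-bit image of $128^3$ voxels, the spectrum derived from this formula (\emph{indirect} method) was found to coincide with the one measured by the \emph{direct} method of Chhabra et al.\ [1989]. The formula, however, describes the cascade before rounding, while the measurement is made after rounding.

The closest studies of this discrepancy are numerical. They concern the accuracy of $D_q$ on synthetic grayscale fields [Perfect et al.\ 2009] and its dependence on bit depth [Zhou et al.\ 2010]. In rainfall analysis, simulations and scaling arguments show that a detection threshold biases the exponents, breaks the scaling, and can make the moment scaling function linear [Harris et al.\ 1997; Gires et al.\ 2012]. Abbas et al.\ [2026] correct for missing values when the support is independent of the field. Barral and Seuret [2015] prove that independent sparse sampling of a Gibbs measure creates phase transitions. Rounding is different, because the field itself decides which voxels vanish. We know of no earlier exact solution across box scales, or sharp bit-depth condition, for this problem.

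This paper has three goals: \emph{a)}~to calculate what box counting returns on the rounded image; \emph{b)}~to give a necessary and sufficient condition for the direct and indirect spectra to agree; and \emph{c)}~to find the least bit depth with which any image can reproduce the moments of the cascade. The tools are classical: the method of types, exponential changes of measure and stopped martingales. The proofs are in Appendices A--C.

\section{Generation of multifractal lattices and images}

All logarithms are in base 2. Fix a dimension $d\ge1$, put $M=2^d$, and choose positive weights $w_1,\dots,w_M$ with sum 1, not all equal. At each iteration, every box is cut into $M$ equal cubes, which receive the fractions $w_1,\dots,w_M$ of its mass in some order. The order may vary from box to box. It is random in the Meakin method, and our results hold for every realization.

A box $Q$ of level $n$ has side $l=2^{-n}$. It is labelled by the word $i_1\dots i_n$ of the indices of its weights, and each word occurs exactly once. Its mass is
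\[
\mu(Q)=2^{-S_n},\qquad S_n=-\sum_{j=1}^n\log w_{i_j}.
\]
The construction ends at level $k$, whose boxes are the \emph{voxels}.

\medskip
\noindent\emph{Grayscale images} -- An \emph{image} is any function $g$ from the voxels to $\{0,1,\dots,G\}$ that is not identically zero. Write $[t]=\lfloor t+1/2\rfloor$. The \emph{rounded image} of the cascade, with the heaviest voxel scaled to white, is
\begin{equation}\label{round}
g(v)=\Big[\,G\,\mu(v)\big/\max_{v'}\mu(v')\Big].
\end{equation}
We allow $G=G_k$ to depend on $k$ and call
\[
\beta=\lim_{k\to\infty}\frac{\log G_k}{k}\in[0,\infty)
\]
the \emph{bit rate}. A fixed format, such as $G=255$, has $\beta=0$.

\section{Multifractal Analysis: Theory}

\noindent\emph{Indirect method} -- For the cascade, $\sum_Q\mu(Q)^q=2^{-n\tau(q)}$ at level $n$, and
\begin{equation}\label{tau}
\tau(q)=-\log\sum_iw_i^q,\quad D_q=\frac{\tau(q)}{q-1},\quad
\alpha_q=\tau'(q),\quad f(x)=\inf_q\{qx-\tau(q)\}.
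\end{equation}
Put $\amin=-\log\max w_i$, $\amax=-\log\min w_i$, $A=[\amin,\amax]$ and $\delta=\amax-\amin$. Let $r$ be the number of weights equal to the largest one, and let
\[
\kappa=\amin-\log r>0 .
\]
We use the following standard properties. The function $\tau$ is analytic, with $\tau''<0$, $\tau(0)=-d$ and $\tau(1)=0$. As $q$ runs over $\mathbb R$, $\alpha_q$ decreases from $\amax$ to $\amin$, and $\alpha_1<d<\alpha_0$. The function $f$ is continuous and strictly concave on $A$, with $f'(\alpha_q)=q$ and $f(\amin)=\log r$. Finally,
\begin{equation}\label{I}
I_q(x):=qx-f(x)-\tau(q)\ge0,\quad\text{with equality exactly at }x=\alpha_q .
\end{equation}

\medskip
\noindent\emph{Direct method} -- For an image $g$, let $p(Q)=\sum_{v\subset Q}g(v)/\sum_vg(v)$. Define
\[
Z_{k,n}(q)=\sum_{Q:\,p(Q)>0}p(Q)^q,\qquad t_{k,n}(q)=-\log Z_{k,n}(q),
\]
where $Q$ runs over level $n$. The function $t_{k,n}$ is concave. The normalized measures $\pi_Q=p(Q)^q/Z_{k,n}(q)$ satisfy
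\begin{equation}\label{direct}
-\sum_Q\pi_Q\log p(Q)=t_{k,n}'(q),\qquad
-\sum_Q\pi_Q\log\pi_Q=q\,t_{k,n}'(q)-t_{k,n}(q).
\end{equation}
A \emph{window} is a range of levels $\theta_1k\le n\le\theta_2k$, with fixed $0\le\theta_1<\theta_2\le1$. The direct estimates $\hat\alpha(q)$ and $\hat f(q)$ are the least-squares slopes, against $n$ in a window, of the two quantities in Eq.~(\ref{direct}). Let $\hat\tau(q)$ be the slope of $t_{k,n}(q)$, and put $\hat D_q=\hat\tau(q)/(q-1)$ for $q\neq1$. By linearity, $\hat f=q\hat\alpha-\hat\tau$.

We call a sequence of images \emph{faithful at $q$} if
\[
\max_{0\le n\le k}|t_{k,n}(q)-n\tau(q)|=o(k).
\]
This implies $\hat\tau(q)\to\tau(q)$ in every window. The derivative of a concave function lies between its right and left difference quotients. Hence faithfulness near $q$ also gives $\max_n|t_{k,n}'(q)-n\alpha_q|=o(k)$, and so
\begin{equation}\label{agree}
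\big(\hat\alpha(q),\hat f(q)\big)\longrightarrow\big(\alpha_q,f(\alpha_q)\big)\quad\text{in every window.}
\end{equation}

\section{Results and Discussion}

\noindent\emph{Exponents of the rounded image} -- Put $a=\amin+\beta$. For $y\ge\amin$, let
\[
J(y)=\min_{z\in A,\ z\le y}\{z-f(z)\}=
\begin{cases}y-f(y),&y\le\alpha_1,\\0,&y\ge\alpha_1.\end{cases}
\]
This function is continuous, convex and nonincreasing, with $J(\amin)=\kappa$. For $0\le\theta\le1$, define
\begin{align}
X_\theta&=\{x\in A:\ \theta(x-\amin)\le\beta\},\nonumber\\
E_\theta(x)&=\theta x+(1-\theta)\,J\Big(\frac{a-\theta x}{1-\theta}\Big),\qquad E_1(x)=x,\nonumber\\
T(q,\theta)&=\min_{x\in X_\theta}\{qE_\theta(x)-\theta f(x)\}-qJ(a).\label{T}
\end{align}
Here $X_\theta$ lists the singularity strengths of the boxes of level $\theta k$ that are not entirely black, and $E_\theta(x)$ is the exponent of the mass they retain. The least-squares slope of a function $u(\theta)$ on the window is denoted by
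\[
\langle u\rangle=\frac{12}{(\theta_2-\theta_1)^3}\int_{\theta_1}^{\theta_2}\Big(\theta-\frac{\theta_1+\theta_2}2\Big)u(\theta)\,d\theta .
\]

\begin{theorem}
Consider rounded images of bit rate $\beta$.

(i) The function $T$ is continuous, and for every real $q$,
\begin{equation}\label{main}
\max_{0\le n\le k}\big|t_{k,n}(q)-k\,T(q,n/k)\big|=o(k).
\end{equation}
Thus $\hat\tau(q)\to\langle T(q,\cdot)\rangle$. If $\partial_qT(q,\theta)$ exists for almost every $\theta$, then $\hat\alpha(q)\to\langle\partial_qT\rangle$ and $\hat f(q)\to\langle q\,\partial_qT-T\rangle$. This is the case for all $q>0$ and all but countably many $q\le0$.

(ii) Let $q>0$ and $\beta>0$. Let $s=s(\theta)$ be the least $s\ge1$ such that $\theta\alpha_{qs}+(1-\theta)\alpha_s\le a$. Then
\begin{align}
T(q,\theta)&=\theta\,\tau(qs)+(1-\theta)\,q\,\tau(s)-q(s-1)a-qJ(a),\label{closed}\\
\partial_\theta T(q,\theta)&=\tau(qs)-q\,\tau(s).\label{slope}
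\end{align}
\end{theorem}

The right side of Eq.~(\ref{slope}) is the exponent of a cascade with weights proportional to $w_i^s$. The same combination occurs in the double trace moment method, where the field is raised to a power on purpose [Tessier et al.\ 1993]. For positive moments, rounding thus acts as an unintended gamma correction whose strength depends on the scale and on $q$.

\begin{corollary}
(a) If $\beta=0$, then $\hat D_q$, $\hat\alpha(q)$ and $\hat f(q)$ all converge to $\log r$, for every order and every window.

(b) If $\beta>0$, $q>0$ and $q\ne1$, then $\lim\hat D_q\le D_q$. Equality holds if and only if $\theta\alpha_q+(1-\theta)\alpha_1\le a$ at both ends of the window.

(c) If $0<\theta<1$ and $\alpha_0<\amin+\beta/\theta<\amax$, there is $q_*<0$ such that $T(\cdot,\theta)$ is affine on $(-\infty,q_*]$ and not differentiable at $q_*$.
\end{corollary}

Part (c) is a first-order phase transition produced by the image format alone, since $\tau$ is analytic.

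\medskip
\noindent\emph{Critical bit rate} -- For $q<0$, let $h_q$ be the unique positive solution of
\begin{equation}\label{h}
\tau(q)-\tau(q-h)-h\,\amin=|q|\,\kappa .
\end{equation}
Define
\begin{equation}\label{bc}
\beta_c(q)=\begin{cases}
\alpha_1-\amin,&q\ge1,\\
\alpha_q-\amin,&0\le q\le1,\\
|q|\,\kappa/h_q,&q<0.
\end{cases}
\end{equation}

\begin{theorem}
For $q\ne1$, rounded images are faithful at $q$ if and only if $\beta\ge\beta_c(q)$. The function $\beta_c$ is nonincreasing. For $q<0$ it satisfies $\alpha_q-\amin<\beta_c(q)<\delta$, and if $\alpha_q-\amin\le\beta\le\beta_c(q)$, then
\begin{equation}\label{defect}
\max_{0\le\theta\le1}|T(q,\theta)-\theta\tau(q)|=h_q\,\big(\beta_c(q)-\beta\big).
\end{equation}
For $q_-<\min(1,q_+)$, the agreement (\ref{agree}) of the direct and indirect methods holds for all $q\in(q_-,q_+)$ if and only if $\beta\ge\beta_c(q_-)$.
\end{theorem}

One might expect that it is enough to keep the voxels that dominate the $q$th moment, which means $\beta\ge\alpha_q-\amin$. This rule fails for every $q$ outside $[0,1]$. For $q>1$, the voxels that carry the total mass must also be kept. For $q<0$, rounding leaves almost empty boxes of intermediate size, and these dominate the partition function. The sensitivity of negative moments to barely occupied boxes is well known [Riedi 1995]. Eq.~(\ref{defect}) gives its exact size in the present setting.

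\medskip
\noindent\emph{Optimal encoding} -- Fix a range of orders with $q_-\le0$ and $q_+\ge1$, and put $\Delta=\alpha_{q_-}-\alpha_{q_+}$. For a margin $\lambda>0$, let
\[
B_-=k(\alpha_{q_-}-d)+\lambda,\qquad B_+=k(d-\alpha_{q_+})+\lambda .
\]
We change the generator in one respect. As soon as the density $2^{dn}\mu(Q)$ of a box leaves the interval $(2^{-B_-},2^{B_+})$, the mass of that box is spread uniformly over its voxels. Let $\mu^*$ be the resulting measure. The \emph{stopped image} is given by Eq.~(\ref{round}) with $\mu^*$ in place of $\mu$.

\begin{theorem}
(i) Put $\varepsilon=2\exp(-2\lambda^2/(k\delta^2))$ and $\eta=2^{k\Delta+2\lambda+\delta-1}/G$, and suppose that $\eta<1$. Then $\mu^*=\mu$ on a set of voxels of mass at least $1-\varepsilon$. For all $n\le k$ and $q\in[q_-,q_+]$, the stopped image satisfies
\begin{equation}\label{finite}
(1-\varepsilon)\Big(\frac{1-\eta}{1+\eta}\Big)^{|q|}\le 2^{n\tau(q)}Z_{k,n}(q)\le(1+\varepsilon)\Big(\frac{1+\eta}{1-\eta}\Big)^{|q|}.
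\end{equation}

(ii) Among all sequences of images that are faithful at every $q\in[q_-,q_+]$, the least bit rate is $\Delta$.

(iii) Given $(G_k)$, there are images with $2^{n\tau(q)}Z_{k,n}(q)\to1$, uniformly in $n\le k$ and $q\in[q_-,q_+]$, if and only if
\begin{equation}\label{second}
\frac{\log G_k-k\Delta}{\sqrt k}\longrightarrow+\infty .
\end{equation}
Stopped images attain the bounds in (ii) and (iii).
\end{theorem}

Since $\Delta<\alpha_{q_-}-\amin\le\beta_c(q_-)$, plain rounding is never optimal on such a range.

\medskip
\noindent\emph{The 3D Meakin lattice} -- The lattice of Milazzo [2013] has four weights $1/6$ and four weights $1/12$. Hence $r=4$, $\delta=1$, $\kappa=\log(3/2)$ and $\alpha_q-\amin=1/(1+2^q)$. For $q=-u<0$, Eq.~(\ref{h}) becomes $1+2^{u+h}=(3/2)^u(1+2^u)$, so
\[
\beta_c(-u)=\frac{u\log(3/2)}{\log\big((3/2)^u+(3/4)^u-(1/2)^u\big)} .
\]
The formulas give the following numbers of bits per iteration.
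\begin{center}
\begin{tabular}{ccc}
\hline
orders $[q_-,q_+]$ & rounded image, $\beta_c(q_-)$ & stopped image, $\Delta$\\
\hline
$[0,2]$ & $1/2$ & $3/10$\\
$[-1,2]$ & $\approx0.725$ & $7/15\approx0.467$\\
$[-5,5]$ & $\approx0.987$ & $31/33\approx0.939$\\
\hline
\end{tabular}
\end{center}

The agreement observed for $k=7$ and $G=255$ has a simple cause. The values $255\cdot2^{-j}$ with $1\le j\le7$ are rounded to $256\cdot2^{-j}$, so $|t_{7,n}(q)-n\tau(q)|\le|q|\log(256/255)<0.006\,|q|$. The agreement does not persist at high resolution. By Corollary~1(a), every estimate $\hat D_q$ from the 8-bit image tends to 2, although $D_0=3$ and every $D_q$ exceeds $\log6\approx2.585$.

\section{Conclusions}

The box-counting exponents of a rounded cascade have been obtained for all orders, scales and bit rates. The direct and indirect spectra agree in every window exactly when the bit rate reaches the threshold (\ref{bc}). Stopping the cascade lowers the required rate to the width $\alpha_{q_-}-\alpha_{q_+}$ of the part of the spectrum under study, and no image does better.

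The results concern fixed weights and boxes aligned with the lattice. They describe box-counting estimates, and do not rule out recovering the weights by other means. Cascades with independent random weights are not covered.

\section*{Appendix A}
\noindent\emph{Exponents of the rounded image: proofs of Theorem 1 and Corollary 1}

\medskip
\noindent\textbf{Counting words.} For $0\le j\le k$ and $x\in A$, let $N_j(x)$ be the number of words of length $j$ with $S_j=jx$. The following estimates are uniform in $j$ and $x$.
\begin{itemize}
\item[(C1)] $S_j$ takes at most $(j+1)^M$ values, and $N_j(x)\le2^{jf(x)}$.
\item[(C2)] There is $x'\in A$ with $x'\le x$, $j(x-x')\le M\delta$ and $N_j(x')\ge2^{jf(x)-o(k)}$.
\end{itemize}
For (C1), note that $S_j$ depends only on the letter counts, and that $N_j(x)2^{-qjx}\le2^{-j\tau(q)}$ for every $q$.

For (C2), the case $j=0$ is trivial. Otherwise, choose a probability vector $P$ with $-\sum P_i\log w_i=x$ and entropy $H(P)=f(x)$. For $x=\alpha_q$ this is $P_i=w_i^q2^{\tau(q)}$. At an endpoint of $A$ it is uniform on the corresponding extreme weights. Round all the numbers $jP_i$ down, and give the remaining letters, fewer than $M$, to a largest weight. The resulting counts $j_i$ define an $x'\le x$ with $j(x-x')\le M\delta$. At least $(j+1)^{-M}2^{jH((j_i/j)_i)}$ words have these counts [Dembo and Zeitouni 1998, Sec.~2.1]. Since $H$ is bounded and uniformly continuous, (C2) follows.

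\medskip
\noindent\textbf{Continuity.} The value $E_\theta(x)$ is a function of $(\theta,\beta,\theta x)$. This function is continuous on its closed domain, including at $\theta=1$, because $J$ is bounded and continuous. The endpoints of the interval $X_\theta$ are continuous in $(\theta,\beta)$ except at $(0,0)$. As $(\theta,\beta)\to(0,0)$, we have $E_\theta(x)\to\kappa$ and $\theta f(x)\to0$ uniformly on $X_\theta$. Hence $T$ is jointly continuous in $(q,\theta,\beta)$. It is therefore enough to prove Eq.~(\ref{main}) with $\beta$ replaced by $k^{-1}\log(2G_k)$ in $a$, $X_\theta$, $E_\theta$ and $T$. We do so in the next two steps.

\medskip
\noindent\textbf{Mass of a box.} A voxel has $g(v)>0$ exactly when $S_k\le ka$. For $t\ge1/2$ we have $2/3\le[t]/t\le2$. Put
\[
m(Q)=\sum_{v\subset Q,\ S_k(v)\le ka}\mu(v),
\]
and let $Q_0$ be the whole cube. Then $p(Q)$ is within a factor 3 of $m(Q)/m(Q_0)$.

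Let $Q$ have level $n=\theta k$ and $S_n=nx$. Its heaviest voxel has $S_k=nx+(k-n)\amin$, so $m(Q)>0$ if and only if $x\in X_\theta$. Suppose that this holds and that $n<k$. With $j=k-n$ and $y=(a-\theta x)/(1-\theta)$,
\[
m(Q)=2^{-nx}\sum_{z\le y}N_j(z)\,2^{-jz}.
\]
By (C1), the sum is at most $2^{-jJ(y)+o(k)}$. By (C2) at the point $\min(y,\alpha_1)$, it is at least $2^{-jJ(y)-o(k)}$. Thus, uniformly in $Q$,
\begin{equation}\label{box}
m(Q)=2^{-kE_\theta(x)+o(k)} .
\end{equation}
This is also true for $n=k$. For $n=0$ it gives $m(Q_0)=2^{-kJ(a)+o(k)}$.

\medskip
\noindent\textbf{Sum over boxes.} Let $U$ be the minimum in Eq.~(\ref{T}). By (C1) and Eq.~(\ref{box}), the sum of $m(Q)^q$ over nonempty boxes is at most $2^{-kU+o(k)}$. For the reverse bound, apply (C2) with $j=n$ to a minimizer $x$. The point $x'\le x$ lies in $X_\theta$, and $|\theta x-\theta x'|\le M\delta/k$. Uniform continuity gives $E_\theta(x')=E_\theta(x)+o(1)$. The boxes with $S_n=nx'$ therefore contribute at least $2^{-kU-o(k)}$. Division by $m(Q_0)^q$ proves Eq.~(\ref{main}).

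\medskip
\noindent\textbf{Slopes.} The limit of $\hat\tau$ follows by Riemann sums. By concavity, $k^{-1}t'_{k,\lfloor\theta k\rfloor}(q)\to\partial_qT(q,\theta)$ wherever this derivative exists. Eq.~(\ref{direct}) gives $0\le t'_{k,n}\le dk+\log G_k$, so dominated convergence yields the limits of $\hat\alpha$ and $\hat f$.

For $q>0$ and $\theta>0$, the function minimized in Eq.~(\ref{T}) is strictly convex in $x$. Its minimizer is unique, so $\partial_qT$ exists. In general, the concave function $q\mapsto\int_0^1T(q,\theta)\,d\theta$ has at most countably many corners. The jump of its derivative is the integral of the jumps of $\partial_qT$, which all have the same sign. Away from these corners, $\partial_qT$ thus exists for almost every $\theta$. This proves (i).

\medskip
\noindent\textbf{Closed form.} For $q>0$, the definition of $J$ gives
\[
U=\min\big\{\theta(qx-f(x))+q(1-\theta)(z-f(z)):\ x,z\in A,\ \theta x+(1-\theta)z\le a\big\}.
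\]
For any $s\ge1$, add the nonpositive term $q(s-1)(\theta x+(1-\theta)z-a)$ to the expression being minimized. The result is
\[
\theta\,(qsx-f(x))+q(1-\theta)(sz-f(z))-q(s-1)a .
\]
By Eq.~(\ref{I}), $T$ is at least the right side of Eq.~(\ref{closed}), for every $s\ge1$. The number $s(\theta)$ exists and is continuous in $\theta$, because $\theta\alpha_{qs}+(1-\theta)\alpha_s$ decreases strictly to $\amin<a$. For $s=s(\theta)$, the point $(x,z)=(\alpha_{qs},\alpha_s)$ is admissible and the added term vanishes. This proves Eq.~(\ref{closed}).

It follows that $T(q,\cdot)$ is a maximum of affine functions of $\theta$, and that $\tau(qs(\theta))-q\tau(s(\theta))$ is a subgradient at $\theta$. This subgradient is continuous, so it is the derivative. \qed

\medskip
\noindent\textbf{Proof of Corollary 1.} (a) If $\beta=0$ and $\theta>0$, then $X_\theta=\{\amin\}$, and
\[
T=q\big(\theta\amin+(1-\theta)\kappa\big)-\theta\log r-q\kappa=\theta(q-1)\log r .
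\]
The claim follows from Theorem 1(i).

(b) The function $\gamma(s)=(\tau(qs)-q\tau(s))/(q-1)$ has $\gamma(1)=D_q$ and $\gamma'(s)=q(\alpha_{qs}-\alpha_s)/(q-1)<0$. Integration by parts in $\langle T\rangle$ gives
\[
\lim\hat D_q=\int_{\theta_1}^{\theta_2}\frac{6(\theta-\theta_1)(\theta_2-\theta)}{(\theta_2-\theta_1)^3}\,\gamma(s(\theta))\,d\theta .
\]
The weight is a probability density. The limit is thus at most $D_q$, with equality exactly when $s(\theta)=1$ on the whole window. This is the stated condition.

(c) Here $X_\theta=[\amin,x_*]$ with $x_*=\amin+\beta/\theta$. The function $E_\theta$ is strictly increasing. Hence the set of $q$ for which $x_*$ is a minimizer in Eq.~(\ref{T}) is closed, and with each point it contains all smaller ones. It does not contain 0, because $x_*>\alpha_0$.

As $x\uparrow x_*$, we have $y\downarrow\amin$ and $E_\theta'(x)=\theta f'(y)\to\infty$, while $f'(x)$ stays bounded. So for each $q_0<0$ there is $\xi>0$ such that $qE_\theta-\theta f$ is strictly decreasing on $[x_*-\xi,x_*]$ for all $q\le q_0$. Since $f$ is bounded, $x_*$ is a global minimizer for sufficiently negative $q$. The set above is therefore $(-\infty,q_*]$ with $q_*<0$, and $T$ is affine on it.

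Take $q_0=q_*/2$. For $q_*<q\le q_0$, all minimizers are at most $x_*-\xi$. Letting $q\downarrow q_*$ gives a minimizer $x'\le x_*-\xi$ at $q_*$. The right derivative of $T$ at $q_*$ is then at most $E_\theta(x')-J(a)$, which is less than the left derivative $E_\theta(x_*)-J(a)$. \qed

\section*{Appendix B}
\noindent\emph{Calculation of the critical bit rate: proof of Theorem 2}

\medskip
By Theorem 1, faithfulness at $q$ means that $T(q,\theta)=\theta\tau(q)$ for all $\theta$. Let $q\ne1$.

\medskip
\noindent\textbf{The case $a<\max(\alpha_q,\alpha_1)$.} We have $T(q,1)=\min_{\amin\le x\le a}\{qx-f(x)\}-qJ(a)$. There are three possibilities.
\begin{itemize}
\item If $\alpha_1\le a<\alpha_q$, then $T(q,1)=\tau(q)+I_q(a)>\tau(q)$.
\item If $\alpha_q\le a<\alpha_1$, then $q>1$ and $T(q,1)=\tau(q)-qJ(a)<\tau(q)$.
\item If $a<\min(\alpha_q,\alpha_1)$, then $T(q,1)=(q-1)f(a)$. The number $D_q$ lies between $\alpha_1$ and $\alpha_q$, so $f(a)\le a<D_q$.
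\end{itemize}
Faithfulness fails in each case.

\medskip
\noindent\textbf{The case $a\ge\max(\alpha_q,\alpha_1)$.} Now $J(a)=0$ and $T(q,1)=\tau(q)$. For $\theta<1$,
\begin{equation}\label{gap}
T(q,\theta)-\theta\tau(q)=\min_{x\in X_\theta}\{\theta I_q(x)+q(1-\theta)J(y)\},\qquad\theta x+(1-\theta)y=a .
\end{equation}
At $x=\alpha_q$ we have $y\ge a\ge\alpha_1$, and the expression in braces is 0. For $q\ge0$ it is never negative. This settles all $q\ge0$.

Let $q<0$. The left side of Eq.~(\ref{h}) is
\[
\phi(h)=\int_0^h(\alpha_{q-u}-\amin)\,du,
\]
which increases strictly from 0 to $\infty$. So $h=h_q$ is well defined. Put $a_c=\amin+\beta_c(q)$. Then $ha_c=\tau(q)-\tau(q-h)$, and therefore
\[
\alpha_1<\alpha_q<a_c<\alpha_{q-h}<\amax .
\]
This gives the stated bounds on $\beta_c(q)$.

We now bound both terms in Eq.~(\ref{gap}) by lines of the same slope. The inequality $I_{q-h}\ge0$ reads
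\begin{equation}\label{line1}
I_q(x)\ge h\,(x-a_c),\qquad\text{with equality at }x=\alpha_{q-h}.
\end{equation}
The function $J$ is convex, with $J(a_c)=0$ and $|q|J(\amin)=h\beta_c(q)$. Hence, for $\amin\le y\le a_c$,
\begin{equation}\label{line2}
qJ(y)\ge h\,(y-a_c),\qquad\text{with equality at }y=\amin .
\end{equation}
If $y\ge a_c$, the expression in braces in Eq.~(\ref{gap}) is nonnegative. If $y\le a_c$, it is at least $h(\theta x+(1-\theta)y-a_c)=h(\beta-\beta_c(q))$. Thus
\[
\min\{0,\,h(\beta-\beta_c(q))\}\le T(q,\theta)-\theta\tau(q)\le0 .
\]
This proves faithfulness for $\beta\ge\beta_c(q)$. If $\beta<\beta_c(q)$, take $x=\alpha_{q-h}$ and $\theta=\beta/(x-\amin)\in(0,1)$. Then $y=\amin$, and Eqs.~(\ref{line1}) and (\ref{line2}) are both equalities. This proves Eq.~(\ref{defect}), and faithfulness fails.

\medskip
\noindent\textbf{Monotonicity.} For $q<0$ and $\beta>0$, the condition $\beta\ge\beta_c(q)$ is equivalent to $\phi(|q|\kappa/\beta)\le|q|\kappa$, that is, to
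\[
\int_0^1\alpha_{q(1+u\kappa/\beta)}\,du\le a .
\]
The integral decreases as $q$ increases, so $\beta_c$ is nonincreasing on $q<0$. There it exceeds $\alpha_0-\amin=\beta_c(0)$. Monotonicity on $q\ge0$ is clear.

\medskip
\noindent\textbf{Agreement of the two methods.} If $\beta\ge\beta_c(q_-)$, the images are faithful at every $q\ge q_-$ (trivially at $q=1$), and Eq.~(\ref{agree}) follows for $q>q_-$.

Conversely, suppose that Eq.~(\ref{agree}) holds at $q$. Then $\hat\tau=q\hat\alpha-\hat f\to\tau(q)$ in every window. So the continuous function $u(\theta)=T(q,\theta)-\theta\tau(q)$ satisfies
\[
\int_{\theta_1}^{\theta_2}(2\theta-\theta_1-\theta_2)\,u(\theta)\,d\theta=0\qquad\text{for all }\theta_1<\theta_2 .
\]
Differentiation in $\theta_2$ and then in $\theta_1$ gives $u(\theta_1)=u(\theta_2)$. Since $u(0)=0$, the images are faithful at $q$. Letting $q\downarrow q_-$ and using the continuity of $T$, we obtain faithfulness at $q_-$. Hence $\beta\ge\beta_c(q_-)$. \qed

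\section*{Appendix C}
\noindent\emph{The stopped cascade and its optimality: proof of Theorem 3}

\medskip
\noindent\textbf{Part (i).} Identify voxels with words of length $k$. Under the law $\mathbb P_q$, let the letters be independent with probabilities $w_i^q2^{\tau(q)}$. Thus $\mathbb P_0$ is volume and $\mathbb P_1=\mu$. Put
\[
\rho_n=2^{dn-S_n},\qquad\Lambda(q)=d(q-1)-\tau(q).
\]
On the first $n$ letters, the density of $\mathbb P_q$ with respect to $\mathbb P_0$ is $\rho_n^q2^{-n\Lambda(q)}$. The function $\Lambda$ is convex and vanishes at 0 and 1.

Let $\sigma$ be the first $n\le k$ with $\log\rho_n\notin(-B_-,B_+)$, and put $\sigma=\infty$ if there is none. Let $\Omega_-$ and $\Omega_+$ be the events of exit through the lower and the upper end. Under $\mathbb P_q$, the increments of $\log\rho_n$ are independent, have mean $d-\alpha_q$, and lie in $[d-\amax,d-\amin]$. For $q\in[q_-,q_+]$ and $n\le k$,
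\[
-B_-+\lambda\le n(d-\alpha_q)\le B_+-\lambda .
\]
We use the maximal form of the inequality of Hoeffding [1963]: for $k$ independent variables, each confined to an interval of length $\delta$, the probability that some centred partial sum is at least $\lambda$ is at most $\exp(-2\lambda^2/(k\delta^2))$. It gives
\begin{equation}\label{exit}
\mathbb P_q(\Omega_\pm)\le\varepsilon/2,\qquad q_-\le q\le q_+ .
\end{equation}
Since $\mu^*=\mu$ on $\{\sigma=\infty\}$, the case $q=1$ proves the first assertion.

Write $n\wedge\sigma=\min(n,\sigma)$. A box of level $n$ has $\mu^*(Q)=2^{-dn}\rho_{n\wedge\sigma}$. Changing measure separately for each value of $n\wedge\sigma$, we get
\[
R:=2^{n\tau(q)}\sum_Q\mu^*(Q)^q=2^{-n\Lambda(q)}\,\mathbb E_0\,\rho_{n\wedge\sigma}^q=\mathbb E_q\,2^{-(n-n\wedge\sigma)\Lambda(q)} .
\]
If $q\notin(0,1)$, then $\Lambda(q)\ge0$, and $1-\varepsilon\le R\le1$ by Eq.~(\ref{exit}).

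If $0<q<1$, then $\Lambda(q)<0$, so $R\ge1$. The tangents to $\Lambda$ at 0 and 1 give
\[
-n\Lambda(q)\le k\min\{q(\alpha_0-d),\,(1-q)(d-\alpha_1)\}\le\min\{qB_-,\,(1-q)B_+\}.
\]
Therefore
\begin{align*}
R&\le\mathbb P_q(\sigma>n)+2^{qB_-}\,\mathbb E_0\big(\rho_\sigma^q;\,\Omega_-\big)+2^{(1-q)B_+}\,\mathbb E_1\big(\rho_\sigma^{q-1};\,\Omega_+\big)\\
&\le1+\mathbb P_0(\Omega_-)+\mathbb P_1(\Omega_+)\le1+\varepsilon .
\end{align*}
So $|R-1|\le\varepsilon$ on the whole range.

The largest possible overshoots at the two ends add up to $\delta$. Hence $\max\mu^*(v)/\min\mu^*(v)\le2^{k\Delta+2\lambda+\delta}$, and every value rounded in Eq.~(\ref{round}) is at least $1/(2\eta)$. Rounding changes it by a relative amount of at most $\eta$. Thus $p(Q)/\mu^*(Q)$ lies between $(1-\eta)/(1+\eta)$ and its reciprocal. This proves Eq.~(\ref{finite}).

\medskip
\noindent\textbf{Sufficiency in (ii) and (iii).} Under Eq.~(\ref{second}), take $\lambda=(\log G_k-k\Delta)/3$. Then $\varepsilon\to0$ and $\eta=2^{\delta-1-\lambda}\to0$, so Eq.~(\ref{finite}) gives the uniform convergence in (iii). The choice $G_k=\lceil2^{k\Delta+k^{2/3}}\rceil$ gives faithful images of bit rate $\Delta$.

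\medskip
\noindent\textbf{Necessity in (ii).} For any image,
\begin{equation}\label{range}
\max_v\log p(v)-\min_v\log p(v)\le\log G_k ,
\end{equation}
where $v$ runs over the voxels with $p(v)>0$. By Eq.~(\ref{direct}), $t'_{k,k}(q)$ is an average of the numbers $-\log p(v)$. Hence $t'_{k,k}(q)-t'_{k,k}(q')\le\log G_k$. For $q_-<q<q'<q_+$, faithfulness then gives $\alpha_q-\alpha_{q'}\le\beta$. Letting $q\to q_-$ and $q'\to q_+$ gives $\beta\ge\Delta$.

\medskip
\noindent\textbf{Necessity in (iii).} We use the classical analytic continuation argument for moment generating functions [Curtiss 1942]. On the voxels with $p(v)>0$, put
\[
Y_k(v)=\frac{\log p(v)+k\alpha_{q_+}}{\sqrt k},\qquad
\Phi_k(z)=\sum_v\frac{p(v)^{q_+}}{Z_{k,k}(q_+)}\,2^{zY_k(v)} .
\]
For real $z\le0$, the assumed uniform convergence and Taylor's formula give
\[
\Phi_k(z)=2^{z\sqrt k\,\alpha_{q_+}}\,\frac{Z_{k,k}(q_++z/\sqrt k)}{Z_{k,k}(q_+)}\longrightarrow2^{cz^2},\qquad c=-\tfrac12\tau''(q_+)>0 .
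\]
Suppose that $\max_vY_k(v)\le C$ along a subsequence, with $C\ge0$. Then $|\Phi_k(z)|\le\Phi_k(-K)+2^{CK}$ for complex $z$ with $|z|\le K$. The entire functions $\Phi_k$ are thus locally bounded along this subsequence. By Vitali's theorem they converge to $2^{cz^2}$ on the whole plane. But $\Phi_k(z)\le2^{Cz}$ for $z>0$, which is a contradiction for $z>C/c$. Hence
\[
\frac{\max_v\log p(v)+k\alpha_{q_+}}{\sqrt k}\to+\infty .
\]
The same argument at $q_-$, starting from $z\ge0$, gives
\[
\frac{\min_v\log p(v)+k\alpha_{q_-}}{\sqrt k}\to-\infty .
\]
Subtracting these limits and using Eq.~(\ref{range}), we obtain Eq.~(\ref{second}). \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

K. Abbas, S.G. Roux, J. Lengyel, and N.B. Garnier, Separating field scaling from support geometry in multifractal analysis, arXiv:2612.26181 (2026)

J. Barral and S. Seuret, Random sparse sampling in a Gibbs weighted tree, arXiv:1512.04368 (2015)

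R. Cawley and R.D. Mauldin, Multifractal decompositions of Moran fractals, \emph{Adv. Math.} 92, 196--236 (1992)

A.B. Chhabra et al., Direct determination of the $f(\alpha)$ singularity spectrum and its application to fully developed turbulence, \emph{Phys. Rev. A} 40, 5284--5294 (1989)

J.H. Curtiss, A note on the theory of moment generating functions, \emph{Ann. Math. Statist.} 13, 430--433 (1942)

A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, New York (1998)

A. Gires et al., Influence of the zero-rainfall on the assessment of the multifractal parameters, \emph{Adv. Water Resour.} 45, 13--25 (2012)

T.C. Halsey et al., Fractal measures and their singularities: The characterization of strange sets, \emph{Phys. Rev. A} 33, 1141--1151 (1986)

D. Harris, A. Seed, M. Menabde, and G. Austin, Factors affecting multiscaling analysis of rainfall time series, \emph{Nonlin. Processes Geophys.} 4, 137 (1997)

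W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58, 13--30 (1963)

P. Meakin, Random walks on multifractal lattices, \emph{J. Phys. A: Math. Gen.} 20, L771--L777 (1987)

L. Milazzo, Multifractal analysis of three-dimensional grayscale images: Estimation of generalized fractal dimension and singularity spectrum, arXiv:1310.2719 (2013)

E. Perfect, A.M. Tarquis, and N.R. Bird, Accuracy of empirical multifractal analyses, \emph{Geophys. Res. Abstr.} 11, EGU2009-2263-1 (2009)

R. Riedi, An improved multifractal formalism and self-similar measures, \emph{J. Math. Anal. Appl.} 189, 462--490 (1995)

Y. Tessier, S. Lovejoy, and D. Schertzer, Universal multifractals: Theory and observations for rain and clouds, \emph{J. Appl. Meteor.} 32, 223--250 (1993)

H. Zhou et al., Effects of bit depth on the multifractal analysis of grayscale images, \emph{Fractals} 18, 127--138 (2010)

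}

\end{document}
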